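\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rd}{rd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title[CM fields of bounded root discriminant]{Class numbers of CM fields of bounded root discriminant}
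\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a positive integer. We prove that infinitely many CM fields of root discriminant less than $2.25\cdot10^6$ have an ideal class of order $N$ in their minus class group. The bound does not depend on $N$, whereas the classical constructions give a root discriminant growing like a power of $N$ or faster. The splitting of the primes above any finite set of rational primes can be prescribed, and $\ZZ/N\ZZ$ can be replaced by $(\ZZ/N\ZZ)^r$, with bounds that are again independent of $N$. These results come from a version of Nagell's theorem which is uniform over all totally real base fields. Its proof uses a count of points of an ideal lattice in a cube whose side does not grow with the degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, and let $D_K$ be the absolute value of its discriminant. The root discriminant of $K$ is
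\[
\rd(K)=D_K^{1/[K:\QQ]}.
\]
If $K$ is a CM field with maximal totally real subfield $K^+$, we write
\[
\Cl^-(K)=\ker\bigl(\Norm_{K/K^+}:\Cl(K)\longrightarrow\Cl(K^+)\bigr).
\]
The order of this group is the relative class number $h^-(K)$.

Nagell \cite{Nagell} proved that every positive integer $N$ divides the class number of infinitely many imaginary quadratic fields. Ankeny and Chowla \cite{AC} gave another proof, and such fields have since been counted by many authors; see \cite{Sound,KL}. The method is to arrange that the $N$th power of an ideal is principal, and the discriminants it yields are exponentially large in $N$. Genus theory in abelian fields, as used by Cornell \cite{Cornell}, is more economical. Combined with Linnik's theorem, it gives CM fields with class number divisible by $N$ and root discriminant at most a power of $N$.

There are also infinite families of number fields in which the root discriminant stays bounded. The first were found by Golod and Shafarevich \cite{GS}, and the constants were lowered by Martinet \cite{Martinet} and by Hajir, Maire and Ramakrishna \cite{HMR1}. Each of these families is a tower of $p$-extensions for one prime $p$, and its construction says nothing about the other primes dividing the class numbers. Towers are known for every $p$, see for instance \cite{HMR2}, but the root discriminants obtained there grow with $p$.

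This leaves the question whether a large prime factor of $h^-(K)$ can force $\rd(K)$ to be large. In other words, is the least root discriminant of a CM field with $N\mid h^-(K)$ bounded independently of $N$? We know of no earlier bound of this kind, and we do not know whether the question has been asked in print. It cannot be answered with fields of bounded degree, by Hermite's theorem. Nor can it be answered with abelian fields, or solvable fields of bounded derived length, since only finitely many of these have root discriminant below a given bound \cite{Leshin}.

We show that the answer is yes. The general result is Theorem~\ref{thm:main}, which applies over any totally real field and allows local conditions. Its simplest consequence is the following.

\begin{theorem}\label{thm:intro}
Let $N$ be a positive integer. There are infinitely many CM fields $K$ such that
\[
\rd(K)<2.25\cdot10^6
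\]
and $\Cl^-(K)$ contains an element of order $N$. More generally, for every $r\geq1$ there are infinitely many CM fields $K$ such that
\[
\rd(K)<1059\cdot2118^{\,r}
\]
and $\Cl^-(K)$ contains a subgroup isomorphic to $(\ZZ/N\ZZ)^r$.
\end{theorem}

The first assertion is optimal apart from the value of the constant. Odlyzko's bounds \cite{Odlyzko}, applied to $K^+$, show that the constant cannot be lowered to $60$.

\begin{example}\label{ex:intro}
Let $P$ be a squarefree positive integer. For each prime $\ell\mid P$ choose one of the types split, inert or ramified. Then for every $N$ there are infinitely many CM fields $K$ such that
\[
\rd(K)<1.44\cdot10^8\,P^4,
\]
every prime of $K^+$ above each $\ell\mid P$ has the chosen type in $K/K^+$, and $\Cl^-(K)$ contains an element of order $N$.
\end{example}

The results have three limitations. We do not obtain a bound independent of $r$. We do not treat class groups of totally real fields. Finally, we do not control which primes ramify in $K$, so the fields are not shown to lie in a single class field tower.

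The proof has three ingredients.

The first is Nagell's construction, written in terms of elements of absolute value one. Let $F$ be totally real of degree $n$, and let $\fp$ be a prime of $F$ of norm $q$. Suppose that $t\in F$ has denominator $\fp^M$ and that all its conjugates lie in $(-2,2)$. Then $K=F(\sqrt{t^2-4})$ is a CM field in which $\fp$ splits as $\fP\overline\fP$, and $(\fP/\overline\fP)^M$ is principal. The ratio $\rd(K)/\rd(F)$ is at most $2q^{M/n}$. So if $n$ is large compared with $N\log q$, rounding $M$ up to a multiple of $N$ has almost no effect on the root discriminant.

The second is a supply of such elements $t$ with $q^{M/n}$ bounded. This is a lattice point problem for a cube of fixed side in a space of growing dimension, and a loss of even a factor $\log n$ in the side would be too much. Proposition~\ref{prop:cube} solves it with a bound depending only on $\rd(F)$. We use Poisson summation with the Fej\'er kernel, as Siegel \cite{Siegel} did, and we estimate the dual sum through the lower bound for the norm on the dual lattice. The latter idea is due to Frolov \cite{Frolov}; see also Skriganov \cite{Skriganov}. What we need in addition is uniformity in $n$. The estimate holds for every coset of the lattice, and this gives the local conditions.

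The third is a lower bound for the order of the class of $\fP/\overline\fP$. Over $\QQ$ one compares norms with the discriminant. Here we observe that a class of small order yields an element of $K$ of absolute value one and small height, and that few fields contain such an element. This link between heights and class groups of CM fields was used by Amoroso and Dvornicich \cite{AD}.

Section~\ref{sec:lattices} contains the lattice point estimates, and Section~\ref{sec:cm} the facts about CM extensions. In Section~\ref{sec:main} we combine them to prove the main theorem. In Section~\ref{sec:example} we apply it to a tower of Martinet and deduce Theorem~\ref{thm:intro} and Example~\ref{ex:intro}.

\section{Ideal lattices}\label{sec:lattices}

\subsection{Background}

In Sections~\ref{sec:lattices}--\ref{sec:main}, $F$ denotes a totally real field of degree $n$ with ring of integers $\OO$ and different $\mathfrak D$. We regard $F$ as a subset of $\RR^n$ by means of its real embeddings, and we put
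\[
\|x\|=\max_i|x_i|\qquad(x\in\RR^n).
\]
A fractional ideal $\fa$ is a lattice of covolume $\sqrt{D_F}\,\Norm\fa$. Its dual lattice for the standard inner product is the fractional ideal
\[
\fa^*=\fa^{-1}\mathfrak D^{-1},\qquad \Norm\fa^*=\frac1{D_F\,\Norm\fa}.
\]
Every nonzero $x\in\fa$ satisfies
\begin{equation}\label{eq:norm}
\|x\|^n\geq\prod_{i=1}^n|x_i|\geq\Norm\fa .
\end{equation}

\subsection{An upper bound}

\begin{lemma}\label{lem:packing}
For every fractional ideal $\fa$ of $F$,
\[
\#\{x\in\fa:\|x\|\leq2\}\leq\bigl(1+4(\Norm\fa)^{-1/n}\bigr)^n .
\]
\end{lemma}

\begin{proof}
Put $\lambda=(\Norm\fa)^{1/n}$. By \eqref{eq:norm}, the open cubes of side $\lambda$ centred at the points of $\fa$ are disjoint. Those whose centres satisfy $\|x\|\leq2$ lie in a cube of side $4+\lambda$. Comparing volumes gives the bound.
\end{proof}

\subsection{A lower bound in every coset}

\begin{proposition}\label{prop:cube}
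Let $\fa$ be a fractional ideal of $F$ with $\Norm\fa\leq1/D_F$. Then for every $x\in\RR^n$,
\[
\#\{t\in x+\fa:\|t\|<2\}\geq\frac{2^n}{3\sqrt{D_F}\,\Norm\fa}.
\]
\end{proposition}

\begin{proof}
Define
\[
\Phi(t)=\prod_{i=1}^n\max\Bigl(0,\,1-\frac{|t_i|}2\Bigr).
\]
Then $0\leq\Phi\leq1$, and $\Phi(t)=0$ unless $\|t\|<2$. The Fourier transform of $\Phi$ is
\[
\widehat\Phi(\xi)=2^n\prod_{i=1}^n\Bigl(\frac{\sin2\pi\xi_i}{2\pi\xi_i}\Bigr)^2\geq0 .
\]
We claim that
\begin{equation}\label{eq:dual}
\sum_{0\neq\xi\in\fa^*}\widehat\Phi(\xi)\leq2^n\Bigl(\frac23\Bigr)^n .
\end{equation}

By hypothesis $\Norm\fa^*\geq1$. So \eqref{eq:norm} gives $\prod_i|\xi_i|\geq1$ for every nonzero $\xi\in\fa^*$. We use this twice. First, for such $\xi$ we may multiply by $\prod_i|\xi_i|^{1/2}\geq1$ to obtain
\[
\widehat\Phi(\xi)\leq2^n\prod_{i=1}^ng(\xi_i),
\qquad
g(y)=|y|^{1/2}\min\bigl(1,(2\pi y)^{-2}\bigr).
\]
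Second, put $I_j=[j-\frac12,j+\frac12)$ for $j\in\ZZ$. Each of the boxes $I_{j_1}\times\dots\times I_{j_n}$ contains at most one point of $\fa^*$, because the difference $\xi$ of two points of a box has $\|\xi\|<1$. Summing over the boxes, we find
\[
\sum_{0\neq\xi\in\fa^*}\widehat\Phi(\xi)\leq2^n\Bigl(\sum_{j\in\ZZ}\sup_{I_j}g\Bigr)^n .
\]

The maximum of $g$ on $\RR$ is $(2\pi)^{-1/2}<0.4$. For $j\neq0$ we have
\[
\sup_{I_j}g\leq(2\pi)^{-2}\bigl(|j|-\tfrac12\bigr)^{-3/2}.
\]
By convexity,
\[
\sum_{j\geq1}\bigl(j-\tfrac12\bigr)^{-3/2}\leq2^{3/2}+\int_1^\infty u^{-3/2}\,du<5 .
\]
Hence
\[
\sum_{j\in\ZZ}\sup_{I_j}g<0.4+\frac{10}{4\pi^2}<\frac23,
\]
which proves \eqref{eq:dual}.

The function $x\mapsto\sum_{t\in x+\fa}\Phi(t)$ is continuous and $\fa$-periodic. By \eqref{eq:dual} its Fourier series converges absolutely, so it equals that series at every point. Thus
\[
\sum_{t\in x+\fa}\Phi(t)
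=\frac1{\sqrt{D_F}\,\Norm\fa}\sum_{\xi\in\fa^*}\widehat\Phi(\xi)\,e^{2\pi i\langle\xi,x\rangle}
\geq\frac{2^n\bigl(1-(2/3)^n\bigr)}{\sqrt{D_F}\,\Norm\fa}.
\]
Since $1-(2/3)^n\geq1/3$, the proposition follows.
\end{proof}

\section{CM extensions}\label{sec:cm}

\subsection{Background}

By a CM extension of $F$ we mean a totally imaginary quadratic extension $K/F$ inside a fixed algebraic closure. We denote its relative discriminant by $\fd_{K/F}$, so that
\begin{equation}\label{eq:rd}
\rd(K)=\rd(F)\,(\Norm\fd_{K/F})^{1/(2n)} .
\end{equation}
The nontrivial automorphism $z\mapsto\bar z$ of $K/F$ induces complex conjugation under every complex embedding. So an element $z$ with $z\bar z=1$ has absolute value one under every embedding. If $z$ is also a unit, then it is a root of unity by Kronecker's theorem. The number $w_K$ of roots of unity in $K$ satisfies $\sqrt{w_K/2}\leq\varphi(w_K)\leq2n$, and hence
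\begin{equation}\label{eq:w}
w_K\leq8n^2 .
\end{equation}

Fix a prime $\fp$ of $F$ and put $q=\Norm\fp$. If $\fp\OO_K=\fP\overline\fP$ splits in $K$, we write
\[
o_\fp(K)=\text{the order of the class of }\fP/\overline\fP\text{ in }\Cl(K).
\]
This class lies in $\Cl^-(K)$, and its order does not depend on the choice of $\fP$.

\subsection{The extension attached to a trace}

For an integer $M\geq1$ put
\[
\mathcal T(M)=\{t\in\fp^{-M}:\ \ord_\fp(t)=-M,\ \|t\|<2\},
\]
and for $t\in\mathcal T(M)$ put $K_t=F(\sqrt{t^2-4})$.

\begin{lemma}\label{lem:trace}
Let $t\in\mathcal T(M)$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $K_t$ is a CM extension of $F$ in which $\fp$ splits, and $o_\fp(K_t)$ divides $M$.
\item $\Norm\fd_{K_t/F}\leq4^nq^{2M}$.
\item At most $8n^2$ elements $t'\in\mathcal T(M)$ satisfy $K_{t'}=K_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $t^2-4$ is totally negative, so $K_t$ is a CM extension. It is generated by a root $\gamma$ of $X^2-tX+1$, and $\gamma\bar\gamma=1$. Since $t$ is integral away from $\fp$, the element $\gamma$ is a unit at all primes not above $\fp$. The Newton polygon at $\fp$ shows that the two roots have valuations $M$ and $-M$. These are distinct, so the polynomial factors over $F_\fp$ and $\fp$ splits. Fix a prime $\fP$ above $\fp$. After interchanging $\gamma$ and $\bar\gamma$ if necessary, we have
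\begin{equation}\label{eq:gamma}
\gamma\,\OO_{K_t}=(\fP/\overline\fP)^M .
\end{equation}

(b) The ideal $\fd_{K_t/F}$ is prime to $\fp$. At any other prime of $F$ it divides the discriminant $t^2-4$ of the minimal polynomial of $\gamma$, which is integral there. As $\ord_\fp(t^2-4)=-2M$, it follows that $\fd_{K_t/F}$ divides the integral ideal $(t^2-4)\fp^{2M}$. Every conjugate of $t^2-4$ has absolute value at most $4$, so this ideal has norm at most $4^nq^{2M}$.

(c) If $K_{t'}=K_t$, then by the proof of (a) we have $t'=\gamma'+\bar\gamma'$, where $\gamma'\bar\gamma'=1$ and $\gamma'$ satisfies \eqref{eq:gamma} with the same $\fP$. So $\gamma'/\gamma$ is a unit of relative norm one, hence a root of unity. Now apply \eqref{eq:w}.
\end{proof}

\subsection{Local conditions}

The completions of $K_t$ can be prescribed by congruences on $t$. For a prime $\fl$ of $F$, let $\OO_\fl$ be the ring of integers of $F_\fl$, and put
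\[
c(\fl)=4+6\ord_\fl(2).
\]

\begin{lemma}\label{lem:local}
Let $A_\fl$ be a quadratic \'etale algebra over $F_\fl$. There exists $\tau_\fl\in\OO_\fl$ such that
\[
F_\fl[X]/\bigl(X^2-(t^2-4)\bigr)\cong A_\fl
\]
for every $t\in\tau_\fl+\fl^{c(\fl)}\OO_\fl$.
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer, so that $\fl^{c(\fl)}\OO_\fl=64\varpi^4\OO_\fl$. Every element $1+4\varpi z$ with $z\in\OO_\fl$ is a square. Indeed, Hensel's lemma gives a solution of $y^2+y=\varpi z$, and then $(1+2y)^2=1+4\varpi z$.

Write $A_\fl=F_\fl[X]/(X^2-d)$ with $\ord_\fl(d)\in\{0,1\}$, and put $\tau_\fl=2+16\varpi^2d$. If $t=\tau_\fl+64\varpi^4z$ with $z\in\OO_\fl$, then
\[
t-2=16\varpi^2d\,\bigl(1+4\varpi^2d^{-1}z\bigr),
\qquad
t+2=4\bigl(1+4\varpi^2d+16\varpi^4z\bigr).
\]
Both brackets lie in $1+4\varpi\OO_\fl$. Hence $t^2-4$ is $d$ times a nonzero square.
\end{proof}

\subsection{Classes of small order}

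\begin{lemma}\label{lem:small}
Let $m\geq1$ be an integer. The number of CM extensions $K/F$ in which $\fp$ splits and $o_\fp(K)\leq m$ is at most
\[
\bigl(1+4q^{2m/n}\bigr)^n .
\]
\end{lemma}

\begin{proof}
Let $K$ be such an extension and put $j=o_\fp(K)$. Choose a generator $\delta$ of $(\fP/\overline\fP)^j$, and put $z=\delta/\bar\delta$. Then
\[
z\bar z=1,\qquad z\,\OO_K=(\fP/\overline\fP)^{2j}.
\]
The ideal on the right is not stable under conjugation, so $z\notin F$. The trace $s=z+\bar z$ lies in $\fp^{-2j}\subseteq\fp^{-2m}$ and satisfies $\|s\|\leq2$. It determines the field, since $K=F(z)=F(\sqrt{s^2-4})$. The result follows from Lemma~\ref{lem:packing} with $\fa=\fp^{-2m}$.
\end{proof}

\subsection{Composita}

\begin{lemma}\label{lem:compositum}
Let $K_1,\dots,K_r$ be CM extensions of $F$ whose compositum $E$ has degree $2^r$ over $F$. Suppose that, for every $i$, the prime $\fp$ splits in $K_i$ and $2^{r-1}N$ divides $o_\fp(K_i)$. Then $E$ is a CM field, $\Cl^-(E)$ contains a subgroup isomorphic to $(\ZZ/N\ZZ)^r$, and
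\[
\rd(E)\leq\rd(F)\prod_{i=1}^r(\Norm\fd_{K_i/F})^{1/(2n)} .
\]
\end{lemma}

\begin{proof}
A compositum of CM fields is a CM field, and its complex conjugation restricts to that of each factor. The conductor of a product of characters divides the product of their conductors. So by the conductor--discriminant formula, the relative discriminant of $E/F$ divides $\prod_i\fd_{K_i/F}^{2^{r-1}}$. This gives the bound for $\rd(E)$.

Write $\fp\OO_{K_i}=\fP_i\overline\fP_i$ and put $\fc_i=(\fP_i/\overline\fP_i)\OO_E$. Since $\fc_i\overline\fc_i=\OO_E$, the class of $\fc_i$ lies in $\Cl^-(E)$. If $j\neq i$, half of the elements of $\Gal(E/K_i)$ fix $\fc_j$ and the other half invert it. Therefore
\[
\Norm_{E/K_i}(\fc_j)=\OO_{K_i}\quad(j\neq i),
\qquad
\Norm_{E/K_i}(\fc_i)=(\fP_i/\overline\fP_i)^{2^{r-1}} .
\]
Suppose that $\prod_j\fc_j^{a_j}$ is principal. Taking norms to $K_i$ shows that $o_\fp(K_i)$ divides $2^{r-1}a_i$, so $N\mid a_i$ for every $i$. Hence the group generated by the classes of the $\fc_i$ maps onto $(\ZZ/N\ZZ)^r$. Every quotient of a finite abelian group is isomorphic to a subgroup of it, and this completes the proof.
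\end{proof}

\section{Main Theorem}\label{sec:main}

\subsection{Statement}

For a finite set $S$ of primes of $F$, possibly empty, put
\[
\fm_S=\prod_{\fl\in S}\fl^{c(\fl)} .
\]
In the following theorem the integer $N$ is restricted only by \eqref{eq:hyp}. It does not appear in the bound for the discriminant.

\begin{theorem}\label{thm:main}
Let $\rho\geq9$, $\mu\geq1$ and $0<\varepsilon\leq1$. There is a constant $\eta>0$, depending only on $\rho$, $\mu$ and $\varepsilon$, with the following property.

Let $F$ be a totally real field of degree $n$ with $\rd(F)\leq\rho$. Let $S$ be a finite set of primes of $F$ with $\Norm\fm_S\leq\mu^n$, and for each $\fl\in S$ let $A_\fl$ be a quadratic \'etale algebra over $F_\fl$. Let $\fp\notin S$ be a prime of $F$, and let $N$ be a positive integer with
\begin{equation}\label{eq:hyp}
N\log\Norm\fp\leq\eta n .
\end{equation}
Then at least $\rho^{n/2}$ CM extensions $K/F$ satisfy the following conditions:
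\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item $\fp$ splits in $K$, and $N$ divides $o_\fp(K)$;
\item $K\otimes_FF_\fl\cong A_\fl$ for every $\fl\in S$;
\item $(\Norm\fd_{K/F})^{1/(2n)}\leq2\rho\mu+\varepsilon$.
\end{enumerate}
In particular, $\Cl^-(K)$ contains an element of order $N$, and $\rd(K)\leq\rho(2\rho\mu+\varepsilon)$.
\end{theorem}

\subsection{Proof of the main theorem}

\begin{proof}
We first fix the constants. Put $R=\rho\mu$, and choose an integer $J\geq2$ such that
\begin{equation}\label{eq:J}
1+4(2R)^{2/J}\leq\frac{11}2 .
\end{equation}
Since $2\sqrt\rho\geq6$, there is an integer $n_0\geq1$ such that
\begin{equation}\label{eq:n0}
\frac{(2\sqrt\rho)^n}{24n^2}\geq\rho^{n/2}+\Bigl(\frac{11}2\Bigr)^n
\qquad(n\geq n_0).
\end{equation}
Choose $\eta>0$ so small that
\[
\eta\leq\frac{\log2}{n_0}
\qquad\text{and}\qquad
R\exp\bigl((J!+1)\eta\bigr)\leq R+\frac\varepsilon2 .
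\]

Now let $F$, $S$, $\fp$ and $N$ be as in the statement, and put $q=\Norm\fp$. Since $N\log q\geq\log2$, condition \eqref{eq:hyp} implies $n\geq n_0$. Let $M$ be the least positive multiple of $J!\,N$ with $q^{M-1}\geq R^n$. Then $q^{M-J!N-1}<R^n$. Together with \eqref{eq:hyp}, this gives
\begin{equation}\label{eq:M}
q^{M/n}\leq R\,q^{(J!+1)N/n}\leq R+\frac\varepsilon2\leq2R .
\end{equation}

Next we construct the fields. Let $\tau_\fl$ be as in Lemma~\ref{lem:local}. By the Chinese remainder theorem there is $t_0\in\fp^{-M}$ with
\[
\ord_\fp(t_0)=-M,
\qquad
t_0\in\tau_\fl+\fl^{c(\fl)}\OO_\fl\quad(\fl\in S).
\]
Put $\fa=\fm_S\,\fp^{1-M}$. Every element of $t_0+\fa$ lies in $\fp^{-M}$ and satisfies the same conditions as $t_0$. Moreover
\[
\Norm\fa\leq\mu^nR^{-n}=\rho^{-n}\leq\frac1{D_F}.
\]
So Proposition~\ref{prop:cube} applies. The number of $t\in t_0+\fa$ with $\|t\|<2$ is at least
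\[
\frac{2^n}{3\sqrt{D_F}\,\Norm\fa}\geq\frac{(2\sqrt\rho)^n}3 .
\]
These elements belong to $\mathcal T(M)$. By Lemma~\ref{lem:trace}(c) they give at least $(2\sqrt\rho)^n/(24n^2)$ distinct CM extensions $K_t$. Each of them satisfies (2) by Lemma~\ref{lem:local}. Each also satisfies (3), since Lemma~\ref{lem:trace}(b) and \eqref{eq:M} give
\[
(\Norm\fd_{K_t/F})^{1/(2n)}\leq2q^{M/n}\leq2R+\varepsilon .
\]

It remains to arrange (1). By Lemma~\ref{lem:trace}(a), the prime $\fp$ splits in $K_t$ and $o_\fp(K_t)$ divides $M$. We discard the fields with $o_\fp(K_t)\leq M/J$. By Lemma~\ref{lem:small}, \eqref{eq:M} and \eqref{eq:J}, their number is at most
\[
\bigl(1+4q^{2M/(Jn)}\bigr)^n\leq\Bigl(\frac{11}2\Bigr)^n .
\]
By \eqref{eq:n0}, at least $\rho^{n/2}$ fields remain. For each of them $o_\fp(K_t)=M/j$ with an integer $1\leq j<J$. Since $J!\,N$ divides $M$, it follows that $N$ divides $o_\fp(K_t)$.

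The final assertion follows from (1), (3) and \eqref{eq:rd}.
\end{proof}

\section{Example}\label{sec:example}

Let
\[
k=\QQ\bigl(\sqrt2,\sqrt{3\cdot5\cdot7\cdot23\cdot29}\bigr).
\]
The quadratic subfields of $k$ have discriminants $8$, $4\cdot70035$ and $8\cdot70035$. Hence
\[
\rho:=\rd(k)=4\sqrt{70035}<1058.6 .
\]
Martinet \cite{Martinet} proved that $k$ has an infinite $2$-class field tower. That is, the maximal pro-$2$ extension $L/k$ unramified at all places, including the real ones, is infinite. Write $L$ as the union of an increasing chain of finite Galois extensions $F_i/k$, and put $n_i=[F_i:\QQ]$. Every $F_i$ is totally real and has root discriminant $\rho$.

\emph{The prime $\fp$.} Fix any prime $\fp_0$ of $k$, and let $Z\subseteq\Gal(L/k)$ be a decomposition group above it. Since $\fp_0$ is unramified, the closed subgroup $Z$ is procyclic. If it had finite index, then $L$ would be an infinite unramified abelian extension of the number field $L^Z$, contrary to class field theory. So $Z$ has infinite index, and the number $g_i$ of primes of $F_i$ above $\fp_0$ tends to infinity. If $\fp_i$ is one of these primes, then
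\[
\frac{\log\Norm\fp_i}{n_i}=\frac{\log\Norm\fp_0}{4g_i}\longrightarrow0 .
\]
Thus, for any given $N$ and $\eta$, condition \eqref{eq:hyp} holds for $F_i$ and $\fp_i$ once $i$ is large.

\emph{Proof of Theorem~\ref{thm:intro}.} We apply Theorem~\ref{thm:main} to $F_i$ and $\fp_i$ with $S=\varnothing$, $\mu=1$ and $\varepsilon=\frac12$, and with $2^{r-1}N$ in place of $N$. For large $i$ it gives at least $2^r$ distinct CM extensions of $F_i$. Their classes in $F_i^\times/(F_i^\times)^2$ span a space of dimension at least $r$. So we may choose $r$ of them whose compositum $E_i$ has degree $2^r$ over $F_i$. By Lemma~\ref{lem:compositum}, $E_i$ is a CM field, $\Cl^-(E_i)$ contains $(\ZZ/N\ZZ)^r$, and
\[
\rd(E_i)\leq\rho\bigl(2\rho+\tfrac12\bigr)^r<1059\cdot2118^{\,r}.
\]
The degrees of the $E_i$ tend to infinity, so infinitely many of them are distinct. For $r=1$ the bound is $1059\cdot2118=2\,242\,962<2.25\cdot10^6$. \qed

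\emph{Verification of Example~\ref{ex:intro}.} Choose $\fp_0$ prime to $P$. Let $S$ be the set of primes of $F_i$ dividing $P$, and for each $\fl\in S$ let $A_\fl$ be an algebra of the required type. The ideal $\fm_S$ divides $64P^4\OO_{F_i}$, so we may take $\mu=64P^4$ for every $i$. For large $i$, Theorem~\ref{thm:main} with $\varepsilon=\frac12$ gives CM extensions $K/F_i$ with the required local behaviour, with an element of order $N$ in $\Cl^-(K)$, and with
\[
\rd(K)\leq\rho\bigl(2\rho\mu+\tfrac12\bigr)<2.25\cdot10^6\,\mu=1.44\cdot10^8\,P^4 .
\]
Letting $i$ vary gives infinitely many such fields. \qed

\begin{thebibliography}{HMR21}

\bibitem[AC55]{AC}
N.~C. Ankeny and S.~Chowla, \emph{On the divisibility of the class number of quadratic fields}, Pacific J. Math. \textbf{5} (1955), 321--324.

\bibitem[AD03]{AD}
F.~Amoroso and R.~Dvornicich, \emph{Lower bounds for the height and size of the ideal class group in CM-fields}, Monatsh. Math. \textbf{138} (2003), 85--94.

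\bibitem[Cor79]{Cornell}
G.~Cornell, \emph{Abhyankar's lemma and the class group}, Number Theory, Carbondale 1979, Lecture Notes in Math. \textbf{751}, Springer, 1979, 82--88.

\bibitem[Fro76]{Frolov}
K.~K. Frolov, \emph{Upper error bounds for quadrature formulas on function classes}, Dokl. Akad. Nauk SSSR \textbf{231} (1976), 818--821.

\bibitem[GS64]{GS}
E.~S. Golod and I.~R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

\bibitem[HMR20]{HMR2}
F.~Hajir, C.~Maire and R.~Ramakrishna, \emph{Infinite class field towers of number fields of prime power discriminant}, Adv. Math. \textbf{373} (2020), 107318.

\bibitem[HMR21]{HMR1}
F.~Hajir, C.~Maire and R.~Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'ebec \textbf{45} (2021), 321--345.

\bibitem[KL21]{KL}
K.~Kulkarni and A.~Levin, \emph{Hilbert's irreducibility theorem and ideal class groups of quadratic fields}, arXiv:2111.15582.

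\bibitem[Les13]{Leshin}
J.~Leshin, \emph{Solvable number field extensions of bounded root discriminant}, Proc. Amer. Math. Soc. \textbf{141} (2013), 3341--3352.

\bibitem[Mar78]{Martinet}
J.~Martinet, \emph{Tours de corps de classes et estimations de discriminants}, Invent. Math. \textbf{44} (1978), 65--73.

\bibitem[Nag22]{Nagell}
T.~Nagell, \emph{\"Uber die Klassenzahl imagin\"ar-quadratischer Zahlk\"orper}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 140--150.

\bibitem[Odl90]{Odlyzko}
A.~M. Odlyzko, \emph{Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results}, S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{2} (1990), 119--141.

\bibitem[Sie35]{Siegel}
C.~L. Siegel, \emph{\"Uber Gitterpunkte in convexen K\"orpern und ein damit zusammenh\"angendes Extremalproblem}, Acta Math. \textbf{65} (1935), 307--323.

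\bibitem[Skr94]{Skriganov}
M.~M. Skriganov, \emph{Constructions of uniform distributions in terms of geometry of numbers}, Algebra i Analiz \textbf{6} (1994), no.~3, 200--230.

\bibitem[Sou00]{Sound}
K.~Soundararajan, \emph{Divisibility of class numbers of imaginary quadratic fields}, J. London Math. Soc. (2) \textbf{61} (2000), 681--690.

\end{thebibliography}

\end{document}
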